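# Maximal α-leakage is universal: Rényi capacity as the leakage rate of a general adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Kosut, Sankar and Calmon showed that if an adversary is scored by α-loss, the worst-case leakage over all randomized functions of a secret is the Rényi (Arimoto) capacity of order α. We show that this conclusion does not depend on the choice of α-loss. For every nonnegative gain, and every nonnegative loss under which a noiseless bit leaks a finite amount, the worst-case leakage rate of every memoryless channel is |1−1/α| times its Rényi capacity. The order α depends only on the adversary. We compute it for every nondecreasing gain function of the guessing probability. We also prove exact single-use formulas. These show that maximal α-leakage does not depend on the number of guesses, and they determine maximal guesswork leakage for every finite source. Both questions were left open in earlier work.

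## 1. Previous results

Throughout, $X$ and $Y$ have finite alphabets, $P_X$ has full support, and $W=P_{Y|X}$ has rows $W_x$. The Rényi capacity of order $\alpha$ is
$$C_\alpha(W)=\max_\mu\frac{\alpha}{\alpha-1}\log\sum_y\Big(\sum_x\mu(x)W(y|x)^\alpha\Big)^{1/\alpha}.$$
Its limit $C_\infty(W)=\log\sum_y\max_xW(y|x)$ is the maximal leakage of Issa, Wagner and Kamath [2].

The main theorem of [1] says that maximal α-leakage equals $C_\alpha(W)$ for $\alpha>1$. To my knowledge, its strongest extensions to other gains and losses are the following.

* The same identity holds for $0<\alpha<1$ [3].
* Maximal leakage bounds the leakage for every nonnegative gain [2, 10].
* Kurri, Sankar and Kosut [4] reward the adversary by a function $g$ of its probability of success in $k$ guesses. They show that the resulting maximal $g$-leakage equals $C_\infty$ if $g$ is concave, $g(0)=0$ and $0<g'(0)<\infty$. They also treat $g(t)=1+t$ on binary alphabets.
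* Maximal α-leakage with $k$ guesses is at least $C_\alpha$ [4]. Whether it depends on $k$ is asked in the conclusion of [5].
* Kurri, Managoli and Prabhakaran [6] determine maximal guesswork leakage for the binary erasure source. They leave general sources open.

The works [7, 8, 9] generalize in another direction, by replacing expectations with nonlinear means. We keep ordinary expectations and let the gain or loss be arbitrary.

## 2. New results

### 2.1 General adversaries

Let $\mathcal C$ be the cone of finitely supported nonnegative sequences on $\mathbb N$. Write $|p|=\sum_up(u)$, $\delta_u$ for a unit vector, and $\mathbf 1_n=\delta_1+\dots+\delta_n$.

A *score* is a function $N:\mathcal C\to[0,\infty)$, not identically zero, with $N(cp)=cN(p)$ for $c\ge0$. It is

* a *gain score* if it is coordinatewise nondecreasing and $N(p+q)\le N(p)+N(q)$;
* a *loss score* if $N(p+q)\ge N(p)+N(q)$, which implies that it is nondecreasing;
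* *symmetric* if it is invariant under permutations of $\mathbb N$.

For any action set and any $G\ge0$, the optimal gain $\sup_a\sum_up(u)G(u,a)$ is a gain score and the optimal loss $\inf_a\sum_up(u)G(u,a)$ is a loss score, provided they are finite and not identically zero.

Define
$$\mathcal L_N(X\to Y)=\sup_{U-X-Y}\left|\log\frac{\sum_yP_Y(y)N(P_{U|Y=y})}{N(P_U)}\right|,$$
where $U$ takes finitely many values in $\mathbb N$ and $N(P_U)>0$. Let $\mathcal L_N^*(W)$ be the supremum of this quantity over all input distributions. Maximal α-leakage is $\mathcal L_N/|1-1/\alpha|$ for $N=\|\cdot\|_\alpha$.

Let $\mathrm{id}_m$ be the noiseless channel on $m$ symbols. Call $N$ *regular* if $\mathcal L^*_N(\mathrm{id}_2)<\infty$. Every gain score is regular. For $\theta\le1$, put
$$\Phi_\theta(W)=|\theta|\,C_{1/(1-\theta)}(W),\qquad\text{so that }\Phi_0=0\text{ and }\Phi_1=C_\infty .$$

**Theorem 1 (universality).** Let $N$ be a regular gain or loss score. Then the *index*
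$$\gamma=\pm\lim_{m\to\infty}\frac{\mathcal L_N^*(\mathrm{id}_m)}{\log m}\qquad(+\text{ for gains},\ -\text{ for losses})$$
exists and lies in $(-\infty,1]$. Call $\theta$ *admissible* if $\gamma<\theta<1$ (for gains) or $\theta<\gamma$ (for losses).

1. For every channel, $\mathcal L^*_N(W)\ge\Phi_\gamma(W)$. If $N$ is symmetric, then $\mathcal L_N(X\to Y)\ge\Phi_\gamma(W)$ for every full-support $P_X$.
2. For every admissible $\theta$ there is a finite constant $c(N,\theta)$, independent of the channel and its alphabets, such that $\mathcal L^*_N(W)\le\Phi_\theta(W)+c(N,\theta)$.
3. With $\alpha=1/(1-\gamma)\in(0,\infty]$, every channel satisfies
$$\lim_{n\to\infty}\frac1n\mathcal L_N^*(W^{\otimes n})=\Big|1-\frac1\alpha\Big|\,C_\alpha(W).$$
If $N$ is symmetric, $\frac1n\mathcal L_N(X^n\to Y^n)$ has the same limit for i.i.d. pairs $(X_i,Y_i)$.
4. If $N$ is symmetric, then $\mathcal L_N$ is additive over independent pairs if and only if $\mathcal L_N(X\to Y)=\Phi_\gamma(W)$ for all sources.

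Thus, up to normalization, the maximal α-leakages with $\alpha\ne1$ are the only nonzero additive leakages arising from regular symmetric scores.

### 2.2 Gain functions and multiple guesses

Let $g:[0,1]\to[0,\infty)$ be nondecreasing, with $g(1)>0$. A *$k$-strategy* is a vector $t\in[0,1]^{\mathbb N}$ with $\sum_ut_u\le k$. Here $t_u$ represents the probability that $u$ is among $k$ random guesses. Define the symmetric gain score
$$N_{g,k}(p)=\sup_{k\text{-strategies }t}\ \sum_up(u)g(t_u).$$
Its leakage $\mathcal L_{g,k}$ is the maximal $g$-leakage under $k$ guesses of [4]. Indeed, $g$ is nondecreasing, and every vector in $[0,1]^n$ with sum $k$ is realized by $k$ random guesses [5, Lemma 2].

Put $\tilde g(0)=g(0)$ and, for $t>0$,
$$\tilde g(t)=\sup_{0<s\le1}\min\{1,t/s\}\,g(s),\qquad d_g(m)=\sup_{0<t\le1}\frac{\tilde g(t)}{\tilde g(t/m)}.$$
We have $\tilde g=g$ whenever $g(t)/t$ is nonincreasing, in particular when $g$ is concave.

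**Theorem 2.** For every $k$, the index of $N_{g,k}$ is
$$\gamma(g)=\lim_{m\to\infty}\frac{\log d_g(m)}{\log m}.$$
Moreover, $\mathcal L_{g,k}$ equals maximal leakage for all sources if and only if $\gamma(g)=1$.

For nondecreasing $g$, this replaces the sufficient condition of [4] by a necessary and sufficient one, with no concavity assumption. For example, $g(t)=t\log(e/t)$ has $\gamma(g)=1$ although $g'(0)=\infty$.

**Theorem 3.** Suppose in addition that $g$ is concave and continuous, with $g(0)=0$. Define
$$D_g(P\|Q)=\log\inf\big\{R:\ \mathbb E_P\,g(t)\le R\,g(\mathbb E_Q\,t)\ \text{ for all }t:\mathcal Y\to[0,1]\big\}.$$

(a) For every source,
$$\lim_{k\to\infty}\mathcal L_{g,k}(X\to Y)=\sup_k\mathcal L_{g,k}(X\to Y)=\inf_Q\max_xD_g(W_x\|Q).$$

(b) Suppose $\gamma=\gamma(g)>0$. Then $\mathcal L_{g,k}(X\to Y)=\Phi_\gamma(W)$ for all $k$ and all sources if and only if $g^{1/\gamma}$ is concave.

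Part (b) applies to every $g=h^\gamma$ with $0<\gamma\le1$ and $h$ concave and nondecreasing, $h(0)=0$ and $0<h'(0)<\infty$, since then $d_g(m)=m^\gamma$. The identity of [1] is the case $h(t)=t$, $k=1$.

**Corollary 4.** For every $\alpha\in(0,1)\cup(1,\infty]$ and every $k$, maximal α-leakage under $k$ guesses equals $C_\alpha(W)$.

### 2.3 Guesswork

For $\rho>0$, let $G_\rho(p)=\sum_ii^\rho p^\downarrow_i$, where $p^\downarrow$ is the decreasing rearrangement of $p$. This is the least $\rho$-th moment of the number of guesses, and it is a symmetric loss score. The maximal guesswork leakage of [6] is $\mathcal L_{G_1}$.

**Theorem 5.** For every source and every $\rho>0$,
$$\mathcal L_{G_\rho}(X\to Y)=-\log\min_\mu\sum_y\int_0^1\mu\{x:W(y|x)>s\}^{1+\rho}\,ds.$$
In particular, with TV denoting total variation distance,
$$\mathcal L_{G_1}(X\to Y)=-\log\Big(1-\max_\mu\sum_{x,x'}\mu(x)\mu(x')\,\mathrm{TV}(W_x,W_{x'})\Big).$$
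The leakage rate for i.i.d. pairs is $\rho\,C_{1/(1+\rho)}(W)$.

### 2.4 Origins of the methods

Parts 1 and 2 of Theorem 1 were suggested by the theory of lower estimates and concavity in Banach lattices, due to Krivine, Maurey and Pisier (see [13]), and by its quasi-Banach counterpart [14]. The proofs below do not rely on that theory. The use of tensor powers is in the spirit of [15]. The exponential race in Section 3.3 is the finite Poisson functional representation of [16]. The padding constructions adapt the shattering construction of [2]. The number $\gamma(g)$ is a Matuszewska-type dilation index. Related axiomatic characterizations of Rényi quantities [17, 18] assume additivity, which parts 1–3 of Theorem 1 do not.

## 3. Proof of Theorem 1

**Convention.** The symbol $\preceq$ means $\le$ for a gain score and $\ge$ for a loss score. We always write $\beta=1/(1-\theta)$.

### 3.1 Preliminaries

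Set
$$S_\theta(\mu,W)=\sum_y\Big(\sum_x\mu(x)W(y|x)^\beta\Big)^{1/\beta},\qquad S_\theta(W)=e^{\theta C_\beta(W)}.$$
For $\theta=1$, the summand is the maximum of $W(y|x)$ over the support of $\mu$. Then $S_\theta(W)$ is the maximum of $S_\theta(\mu,W)$ over $\mu$ if $\theta\ge0$, and the minimum if $\theta\le0$. Also $\Phi_\theta=|\log S_\theta|$. Since $S_\theta(\mu,W)$ is jointly continuous in $(\theta,\mu)$ for $\theta<1$, the function $\Phi_\theta(W)$ is continuous in $\theta<1$.

We use two classical facts [11, 12]. First, $C_\beta$ is additive over product channels. Second, for $0<\beta<\infty$ we have $C_\beta(W)=\min_Q\max_xD_\beta(W_x\|Q)$, where $D_\beta$ is Rényi divergence. Take $0<\theta<1$ for gains or $\theta<0$ for losses, and let $Q$ be a minimizer. Then
$$r_x:=\Big(\sum_{y:Q(y)>0}W(y|x)^\beta Q(y)^{1-\beta}\Big)^{1/\beta}\preceq S_\theta(W)\quad\text{for all }x.\tag{1}$$
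Here $r_x>0$. If $\theta>0$, every $W_x$ is supported in the support of $Q$.

A *split* is a finite family $\mathbf p=(p_x)$ in $\mathcal C$. Write
$$\bar p=\sum_xp_x,\qquad N[\mathbf p]=\sum_xN(p_x),\qquad(\mathbf pW)_y=\sum_xW(y|x)p_x .$$
Up to scaling, a nonzero split is a joint law $p_x(u)=P_{UX}(u,x)$.

Let $\Lambda(W)$ be the supremum (for gains) or infimum (for losses) of $N[\mathbf pW]/N(\bar p)$ over splits with $N(\bar p)>0$. Then $1\preceq\Lambda(W)$ and $\mathcal L_N^*(W)=|\log\Lambda(W)|$. Every split, including those with $N(\bar p)=0$, satisfies
$$N[\mathbf pW]\preceq\Lambda(W)N(\bar p).\tag{2}$$
For gains, the inequality $(\mathbf pW)_y\le\max_xW(y|x)\,\bar p$ gives the known bound
$$\mathcal L_N^*(W)\le C_\infty(W).\tag{3}$$

Next,
$$\Lambda(W\otimes W')\preceq\Lambda(W)\Lambda(W').\tag{4}$$
To see this, take a split $(p_{x,x'})$. For each $y$, apply (2) for $W'$ to the split $\big(\sum_xW(y|x)p_{x,x'}\big)_{x'}$. Sum over $y$, and apply (2) for $W$ to the split $\big(\sum_{x'}p_{x,x'}\big)_x$.

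Put $\lambda(m)=\Lambda(\mathrm{id}_m)$ and $a(m)=|\log\lambda(m)|$. The function $a$ is nondecreasing, and $a(mm')\le a(m)+a(m')$ by (4). By regularity it is finite. For each integer $b\ge2$ we have $a(m)\le\lceil\log_bm\rceil a(b)$. Hence $a(m)/\log m$ converges to $\inf_{b\ge2}a(b)/\log b$. So the index exists, it is at most 1 by (3), and
$$\gamma=\lim_m\frac{\log\lambda(m)}{\log m},\qquad m^\gamma\preceq\lambda(m)\ \text{ for all }m.\tag{5}$$

### 3.2 Two inequalities for splits

**Lemma 6.** For each admissible $\theta$ there are $A_\theta,B_\theta\in(0,\infty)$ such that every split $(p_1,p_2,\dots)$, of any finite length, satisfies
$$\sum_ii^{-\theta}N(p_i)\preceq A_\theta N(\bar p),\tag{6}$$
$$\big\|(N(p_i))_i\big\|_\beta\preceq B_\theta N(\bar p).\tag{7}$$
For gains, (7) also holds for $\theta=1$, with $B_1=1$.

*Proof of (6).* For gains, group the indices into blocks $2^j\le i<2^{j+1}$. The left side is at most $\sum_{j\ge0}2^{-j\theta}\lambda(2^j)N(\bar p)$. The series converges by (5), since $\theta>\gamma$.

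For losses, use (5) to choose an integer $b\ge2$ with $\lambda(2)\lambda(b)\ge b^\theta$. Let $I_j=\{i:b^j\le i<b^{j+1}\}$ and $q_j=\sum_{i\in I_j}p_i$. Split off $q_0,q_1,\dots$ one at a time, and then use $\lambda(b^{j+1})\ge\lambda(b)^{j+1}$ within each block:
$$N(\bar p)\le\sum_{j\ge0}\lambda(2)^{-(j+1)}N(q_j)\le\sum_{j\ge0}\big(\lambda(2)\lambda(b)\big)^{-(j+1)}\sum_{i\in I_j}N(p_i)\le b^{-\theta}\sum_ii^{-\theta}N(p_i).$$

*Proof of (7).* Order the split so that $a_i=N(p_i)$ is nonincreasing. Choose $\theta'$ strictly between $\gamma$ and $\theta$.

For gains, (6) gives
$$i^{1-\theta'}a_i\le\sum_{j\le i}j^{-\theta'}a_j\le A_{\theta'}N(\bar p).$$
This implies (7), because $\sum_ii^{-(1-\theta')/(1-\theta)}<\infty$. The case $\theta=1$ is monotonicity of $N$.

For losses, $a_i\le i^{\theta-1}\|a\|_\beta$. Hence
$$A_{\theta'}N(\bar p)\le\sum_ii^{-\theta'}a_i\le\|a\|_\beta\sum_{i\ge1}i^{\theta-\theta'-1},$$
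and the last series converges. ∎

### 3.3 The upper bound (part 2)

Fix an admissible $\theta$, and take $Q$ and $r_x$ from (1). We may restrict $y$ to the support of $Q$: the omitted terms of $N[\mathbf pW]$ vanish for gains and are nonnegative for losses.

Define probability vectors $\pi_x(y)=r_x^{-\beta}W(y|x)^\beta Q(y)^{1-\beta}$. Then
$$W(y|x)=r_x\,Q(y)^\theta\,\pi_x(y)^{1-\theta}.\tag{8}$$

Let $(\xi_y)$ be independent exponential variables of mean 1. Let $\varphi(x)$ be the almost surely unique $y$ minimizing $\xi_y/\pi_x(y)$. If $\pi=\pi_x(y)>0$, then $\Pr(\varphi(x)=y\mid\xi_y=s)=e^{-s(1-\pi)/\pi}$. Therefore
$$\mathbb E\big[\xi_y^{-\theta}\,1\{\varphi(x)=y\}\big]=\int_0^\infty s^{-\theta}e^{-s/\pi}\,ds=\Gamma(1-\theta)\,\pi^{1-\theta}.\tag{9}$$
If $\pi=0$, the first and last expressions both vanish.

Given a split $\mathbf p$, put $\tau_y=\xi_y/Q(y)$ and $q_y=\sum_{x:\varphi(x)=y}p_x$. The random split $(q_y)$ has total $\bar p$. By (1), (8) and (9), we have coordinatewise
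$$(\mathbf pW)_y\preceq\frac{S_\theta(W)}{\Gamma(1-\theta)}\,\mathbb E\big[\tau_y^{-\theta}q_y\big].$$
The vector $q_y$ takes finitely many values, so this expectation is a finite nonnegative combination of them. Monotonicity, homogeneity and sub- or superadditivity now give
$$N[\mathbf pW]\preceq\frac{S_\theta(W)}{\Gamma(1-\theta)}\,\mathbb E\sum_y\tau_y^{-\theta}N(q_y).\tag{10}$$

Order the $\tau_y$ as $\tau_{(1)}\le\tau_{(2)}\le\cdots$, and put $\Delta=\max_ii/\tau_{(i)}$. Since $\theta>0$ for gains and $\theta<0$ for losses, $\tau_{(i)}^{-\theta}\preceq\Delta^\theta i^{-\theta}$. Applying (6) to the $q_y$ in this order gives
$$\sum_y\tau_y^{-\theta}N(q_y)\preceq\Delta^\theta A_\theta N(\bar p).\tag{11}$$

It remains to control $\Delta$. We have $\Pr(\tau_y\le s)\le sQ(y)$. A union bound over $i$-element sets of outputs gives $\Pr(\tau_{(i)}\le s)\le s^i/i!$. Hence, for $z\ge6$,
$$\Pr(\Delta\ge z)\le\sum_{i\ge1}\frac{(i/z)^i}{i!}\le\sum_{i\ge1}(e/z)^i\le\frac6z.$$
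So $\Delta$ is stochastically at most $6/Z$, where $Z$ is uniform on $(0,1)$. It follows that $\mathbb E\Delta^\theta\preceq6^\theta/(1-\theta)$. Combining this with (10) and (11),
$$\Lambda(W)\preceq\frac{6^\theta A_\theta}{\Gamma(2-\theta)}\,S_\theta(W).$$
Taking logarithms proves part 2.

### 3.4 The lower bound (part 1)

There is nothing to prove if $\gamma=0$, so assume $\gamma\ne0$. Put $\eta=1/2$ for gains and $\eta=2$ for losses.

**Lemma 7.** Let $\theta$ be admissible, or let $\theta=1$ for a gain score. Let $m\ge2$ be an integer, and let $\mu$ be a distribution on $\mathcal X$ with $m\mu$ integer-valued. For every $n$ there is a split $\mathbf p$ indexed by $\mathcal X^n$ with $|\bar p|=1$, $N(\bar p)>0$ and
$$\frac{\eta}{B_\theta}\big(m^{\gamma-\theta}S_\theta(\mu,W)\big)^nN(\bar p)\preceq N[\mathbf pW^{\otimes n}].\tag{12}$$
If $N$ is a symmetric loss score, the same split satisfies
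$$N(\delta_1)\le2m^{\gamma n}N(\bar p).\tag{13}$$

*Proof.* Let $M=m^n$. By (5), there is a split $(q_i)_{i\in\mathbb Z_M}$ with $|\bar q|=1$, $N(\bar q)>0$ and
$$\eta M^\gamma N(\bar q)\preceq T:=\sum_iN(q_i).$$
Choose $f:\mathbb Z_M\to\mathcal X^n$ carrying the uniform distribution to $\mu^{\otimes n}$. For $y\in\mathcal Y^n$, put $v_y(i)=W^{\otimes n}(y|f(i))$. Then
$$\sum_y\|v_y\|_\beta=M^{1-\theta}S_\theta(\mu,W)^n.$$

The average over $s\in\mathbb Z_M$ of the vectors $\big(v_y(i)N(q_{i+s})\big)_i$ is $(T/M)v_y$. On nonnegative vectors, $\|\cdot\|_\beta$ is convex in the gain case ($\beta>1$) and concave in the loss case ($\beta<1$). Using this and then (7),
$$\frac TM\|v_y\|_\beta\preceq\frac1M\sum_s\Big\|\big(v_y(i)N(q_{i+s})\big)_i\Big\|_\beta\preceq\frac{B_\theta}M\sum_sN\Big(\sum_iv_y(i)q_{i+s}\Big).$$
Sum over $y$. For at least one $s$,
$$\eta M^{\gamma-\theta}S_\theta(\mu,W)^nN(\bar q)\preceq B_\theta\sum_yN\Big(\sum_iv_y(i)q_{i+s}\Big).$$
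The split $p_x=\sum_{i:f(i)=x}q_{i+s}$ has total $\bar q$ and satisfies (12).

For a symmetric loss score, superadditivity gives $N(q_i)\ge|q_i|N(\delta_1)$. Thus $N(\delta_1)\le T\le2M^\gamma N(\bar q)$, which is (13). ∎

**Worst-case input distribution.** By (4), $N[\mathbf pW^{\otimes n}]\preceq\Lambda(W)^nN(\bar p)$. Combine this with (12), take $n$-th roots and let $n\to\infty$:
$$m^{\gamma-\theta}S_\theta(\mu,W)\preceq\Lambda(W).$$
If $\gamma=1$, take $\theta=1$ and $\mu$ uniform. Otherwise let $\theta\to\gamma$ and use the density of rational $\mu$. In both cases $S_\gamma(W)\preceq\Lambda(W)$, that is, $\mathcal L^*_N(W)\ge\Phi_\gamma(W)$.

**Fixed input distribution, symmetric gains.** We use the following lemma.

**Lemma 8.** If a gain score satisfies $\inf_nN(\mathbf 1_n)/n=0$, then $\mathcal L_N(X\to Y)=\mathcal L_N^*(W)$.

*Proof.* Take a split with $N(\bar p)>0$, scaled so that $|p_x|\le P_X(x)$ for all $x$. Put
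$$p'_x=p_x+(P_X(x)-|p_x|)\,\mathbf 1_n/n .$$
This is a joint law with $X$-marginal $P_X$. It satisfies $N[\mathbf p'W]\ge N[\mathbf pW]$ and $N(\bar p')\le N(\bar p)+N(\mathbf 1_n)/n$. The last term can be made arbitrarily small. ∎

Let $N$ be a symmetric gain score, and put $\varepsilon=\inf_nN(\mathbf 1_n)/n$. Averaging $p$ over permutations of an initial segment containing its support gives $N(p)\ge\varepsilon|p|$. Subadditivity gives $N(p)\le N(\delta_1)|p|$. If $\varepsilon>0$, then $\lambda(m)\le N(\delta_1)/\varepsilon$ for all $m$, contradicting $\gamma\neq0$. So Lemma 8 applies and gives the bound.

**Fixed input distribution, symmetric losses.** Put
$$\ell=e^{-\mathcal L_N(X\to Y)},\qquad K=1/\min_xP_X(x),\qquad N'(q)=N(q+K\delta_1).$$
Let $\mathbf q$ be any split indexed by $\mathcal X$ with $|\bar q|\le1$. The numbers $c_x=(K+|\bar q|)P_X(x)-|q_x|$ are nonnegative and sum to $K$. The split $(q_x+c_x\delta_1)_x$ has $X$-marginal proportional to $P_X$. By the definition of $\ell$ and monotonicity,
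$$\ell\,N'(\bar q)\le\sum_yN'\big((\mathbf qW)_y\big).$$

This inequality can be iterated exactly as in the proof of (4). That argument does not use homogeneity, and all its intermediate splits have total mass at most 1. For the split of Lemma 7 we obtain
$$\ell^nN(\bar p)\le\ell^nN'(\bar p)\le\sum_{y\in\mathcal Y^n}N'\big((\mathbf pW^{\otimes n})_y\big)\le\frac{N[\mathbf pW^{\otimes n}]+K|\mathcal Y|^nN(\delta_1)}{\lambda(2)}.$$
Insert (12) and (13), take $n$-th roots and let $n\to\infty$:
$$\ell\le\max\big\{m^{\gamma-\theta}S_\theta(\mu,W),\ |\mathcal Y|\,m^\gamma\big\}.$$
First let $\theta\uparrow\gamma$. Then let $m\to\infty$ through multiples of the denominator of $\mu$. Since $\gamma<0$, we get $\ell\le S_\gamma(\mu,W)$ for every rational $\mu$. Hence $\ell\le S_\gamma(W)$, which completes part 1.

### 3.5 Parts 3 and 4

By parts 1 and 2 and additivity of Rényi capacity,
$$n\Phi_\gamma(W)\le\mathcal L_N^*(W^{\otimes n})\le n\Phi_\theta(W)+c(N,\theta).$$
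For symmetric $N$, the same bounds hold for $\mathcal L_N(X^n\to Y^n)$. Divide by $n$, let $n\to\infty$, and then let $\theta\to\gamma$. If $\gamma=1$, use (3) as the upper bound instead. This proves part 3.

An additive leakage equals its own rate, and $\Phi_\gamma$ is additive. This proves part 4. ∎

## 4. Proof of Theorem 2

Two scores of the same kind that agree within constant factors have the same index, since their functions $\lambda$ agree within a constant factor.

The function $\tilde g$ is nondecreasing, $\tilde g(t)/t$ is nonincreasing, and $\tilde g\ge g$. Put $\tilde N=N_{\tilde g,1}$. We claim that
$$\tfrac12\tilde N\le N_{g,1}\le N_{g,k}\le k\tilde N.\tag{14}$$
The middle inequality is clear. The last follows from $g(t)\le\tilde g(t)\le k\tilde g(t/k)$.

For the first, fix $p$ and a 1-strategy $t$, and work on the support of $p$. If $t_u>0$, choose any $s_u\in[t_u,1]$ and put $z_u=t_u/s_u$. If $t_u=0$, put $s_u=0$ and $z_u=1$. Then $z$ is feasible for the linear program
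$$\max\Big\{\sum_up(u)g(s_u)z_u:\ 0\le z_u\le1,\ \sum_us_uz_u\le1\Big\}.$$
An optimal vertex has at most one fractional coordinate. Playing $s_u$ on its coordinates equal to 1 is a 1-strategy, and so is playing $s_u$ on the fractional coordinate alone. The value of the program is therefore at most $2N_{g,1}(p)$. Since $\tilde g(t)=\sup_{s\ge t}(t/s)g(s)$ for $t>0$, taking suprema over the $s_u$ and then over $t$ proves (14).

Let $\tilde\lambda$ be the function $\lambda$ of $\tilde N$. We show that
$$d_g(m)/4\le\tilde\lambda(m)\le d_g(m).\tag{15}$$

For the upper bound, take 1-strategies $t^1,\dots,t^m$ with average $\bar t$. Then $\tilde g(t^i_u)\le d_g(m)\tilde g(t_u^i/m)\le d_g(m)\tilde g(\bar t_u)$. Multiply by $p_i(u)$ and sum over $i$ and $u$.

For the lower bound, the inequality $\tilde g(t)\le(1+nt)\tilde g(1/n)$ gives
$$n\tilde g(1/n)\le\tilde N(\mathbf 1_n)\le2n\tilde g(1/n).$$
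Given $t\in(0,1]$, let $j=\lceil1/t\rceil$, so that $t/2\le1/j\le t$. Splitting $\mathbf 1_{mj}$ into $m$ blocks of size $j$ gives
$$\tilde\lambda(m)\ge\frac{\tilde g(1/j)}{2\tilde g(1/(mj))}\ge\frac{\tilde g(t)}{4\tilde g(t/m)}.$$

Equations (14) and (15) identify the index. If it equals 1, then Theorem 1(1) and (3) give $\mathcal L_{g,k}=C_\infty$. Conversely, if $\mathcal L_{g,k}=C_\infty$ for all sources, then $\lambda(m)=m$ and the index is 1. ∎

## 5. Proofs of Theorem 3 and Corollary 4

By Jensen's inequality, $N_{g,k}(\mathbf 1_n)/n=g(k/n)$ for $n\ge k$. This tends to 0, so Lemma 8 allows us to use arbitrary splits.

**Upper bound in (a).** Suppose $\mathbb E_{W_x}g(t)\le R\,g(\mathbb E_Qt)$ for all $x$ and $t$. If the adversary plays the $k$-strategy $t^y$ on seeing $y$, then $\bar t=\sum_yQ(y)t^y$ is also a $k$-strategy. For any split,
$$\sum_{x,u}p_x(u)\sum_yW(y|x)g(t^y_u)\le R\sum_u\bar p(u)g(\bar t_u)\le R\,N_{g,k}(\bar p).\tag{16}$$
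Hence $\mathcal L_{g,k}\le\log R$ for every $k$.

**Lower bound in (a).** Leakage is nonnegative. So it suffices to take any $R>1$ with $\log R<\inf_Q\max_xD_g(W_x\|Q)$ and show that $\mathcal L_{g,k}\ge\log R$ for all large $k$.

For each $Q$ there are $x$ and $t$ with
$$g(\mathbb E_Qt)<R^{-1}\,\mathbb E_{W_x}g(t)<g(1).$$
Choose $s\in(0,1)$ with $g(s)=R^{-1}\mathbb E_{W_x}g(t)$. Then $\mathbb E_Qt<s$, which is an open condition on $Q$. By compactness there are finitely many triples $(x_i,t^i,s_i)$ with
$$\mathbb E_{W_{x_i}}g(t^i)=R\,g(s_i),\qquad\min_Q\max_i\,(s_i-\mathbb E_Qt^i)>0.$$
The minimax theorem for finite games gives a distribution $\nu$ and a number $\sigma>0$ with
$$\max_y\sum_i\nu_it^i(y)<\sigma<\sum_i\nu_is_i .$$
Put $n_i=\lceil k\nu_i/\sigma\rceil$. For all large $k$,
$$\max_y\sum_in_it^i(y)\le k\le\sum_in_is_i.\tag{17}$$

Let $c_i$ be a supergradient of $g$ at $s_i$. It is finite because $s_i\in(0,1)$, and positive because $g(s_i)<g(1)$. Build a split with $n_i$ labels of type $i$, each of weight $1/c_i$ and attached to the input $x_i$.

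We have $g(v)/c_i\le g(s_i)/c_i+v-s_i$ for all $v\in[0,1]$. Summing over labels and using the right inequality of (17) gives
$$N_{g,k}(\bar p)\le\sum_in_ig(s_i)/c_i.$$
By the left inequality of (17), an adversary who sees $y$ may play $t^i(y)$ on every label of type $i$. This gives
$$N_{g,k}[\mathbf pW]\ge R\sum_in_ig(s_i)/c_i.$$
The ratio is at least $R$, which proves (a).

**Proof of (b).** If $\gamma=1$, both statements hold, by Theorem 2 and the concavity of $g$. So let $0<\gamma<1$, $\alpha=1/(1-\gamma)$ and $h=g^{1/\gamma}$.

Suppose $h$ is concave, and take $Q$ from (1) with $\theta=\gamma$. The inequalities of Hölder and Jensen give
$$\mathbb E_{W_x}g(t)\le r_x\big(\mathbb E_Qh(t)\big)^\gamma\le S_\gamma(W)\,g(\mathbb E_Qt).$$
By (16), $\mathcal L_{g,k}\le\Phi_\gamma$. Theorems 1(1) and 2 give the reverse inequality.

Conversely, suppose $\mathcal L_{g,k}=\Phi_\gamma$ for all $k$ and all sources. Fix rationals $a,b\in(0,1]$. Choose an even $m$ for which $k=m(a+b)/2$ is an integer. Let $(t_j)_{j\in\mathbb Z_m}$ have half its entries equal to $a$ and half equal to $b$. Let $w$ be the probability vector with $w_j^\alpha$ proportional to $h(t_j)$.

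Take $U=X$ uniform on $\mathbb Z_m$ and $W(y|x)=w_{x-y}$. Without $Y$, the optimal gain is $g(k/m)$. With $Y=y$, the adversary can play $t_{u-y}$ on label $u$. By the equality case of Hölder's inequality, this earns
$$\sum_jw_jg(t_j)=\|w\|_\alpha\Big(\sum_jh(t_j)\Big)^\gamma .$$
The uniform $Q$ in the formula $C_\alpha=\min_Q\max_xD_\alpha(W_x\|Q)$ shows that $S_\gamma(W)\le m^\gamma\|w\|_\alpha$. Therefore $\big(\sum_jh(t_j)\big)^\gamma\le m^\gamma g(k/m)$, that is,
$$\frac{h(a)+h(b)}2\le h\Big(\frac{a+b}2\Big).$$
Since $h$ is continuous, it is concave. ∎

**Proof of Corollary 4.** Put $\gamma=1-1/\alpha$. For $\alpha>1$, the quantity in question is $\mathcal L_{g,k}/\gamma$ with $g(t)=t^\gamma$, and Theorem 3(b) applies.

For $\alpha<1$, it is $\mathcal L_{N_k}/|\gamma|$, where $N_k(p)=\inf_t\sum_up(u)t_u^\gamma$ and the infimum is over $k$-strategies with positive entries. We have $N_1=\|\cdot\|_\alpha$ and $k^\gamma N_1\le N_k\le N_1$. Also,
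$$\Big\|\sum_{i\le m}p_i\Big\|_\alpha\le\Big(\sum_{i\le m}\|p_i\|_\alpha^\alpha\Big)^{1/\alpha}\le m^{-\gamma}\sum_{i\le m}\|p_i\|_\alpha,$$
with equality for $p_i=\delta_i$. So $N_k$ is a regular symmetric loss score of index $\gamma$, and Theorem 1(1) gives $\mathcal L_{N_k}\ge\Phi_\gamma$.

For the upper bound, take $Q$ from (1) with $\theta=\gamma$, and let $t:\mathcal Y\to(0,1]$. Apply Hölder's inequality to the sum over $y$ of $W_x^\alpha Q^{1-\alpha}=(W_xt^\gamma)^\alpha(Qt)^{1-\alpha}$. This gives
$$\mathbb E_{W_x}t^\gamma\ge r_x(\mathbb E_Qt)^\gamma\ge S_\gamma(W)(\mathbb E_Qt)^\gamma .$$
The argument of (16), with its inequalities reversed, yields $N_k[\mathbf pW]\ge S_\gamma(W)N_k(\bar p)$. Hence $\mathcal L_{N_k}\le\Phi_\gamma$. ∎

## 6. Proof of Theorem 5

Write $N=G_\rho$, $F(n)=\sum_{i=1}^ni^\rho$, and
$$J(\mu)=\sum_y\int_0^1\mu\{x:W(y|x)>s\}^{1+\rho}\,ds .$$
The layer-cake formula gives
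$$N(p)=\int_0^\infty F\big(\#\{u:p(u)>s\}\big)\,ds.\tag{18}$$

We also need the following inequality, known as Alzer's inequality:
$$F(j)\ge(j/n)^{1+\rho}F(n)\qquad(0\le j\le n).\tag{19}$$
To prove it, note that $\big(i^{1+\rho}-(i-1)^{1+\rho}\big)/i^\rho$ is the slope of the chord of the convex function $s^{1+\rho}$ over $[1-1/i,1]$. It therefore increases with $i$. The ratio $n^{1+\rho}/F(n)$ is the average of the first $n$ slopes with weights $i^\rho$, so it increases with $n$.

**Upper bound on the leakage.** We show that $N[\mathbf pW]\ge(\min J)\,N(\bar p)$ for every split.

For fixed $\bar p$, the left side is concave in the kernel $P_{X|U}$. Every kernel is a mixture of deterministic maps, so we may assume $X=f(U)$. Then $(\mathbf pW)_y$ is the coordinatewise product $\bar p\,w_y$, where $w_y(u)=W(y|f(u))$.

Write $\bar p=\sum_jc_j1_{A_j}$ with $c_j>0$ and nested nonempty sets $A_j$. By (18), $N(\bar p)=\sum_jc_jF(|A_j|)$. Let $\mu_j$ be the image under $f$ of the uniform distribution on $A_j$. Superadditivity, (18) and (19) give
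$$\begin{aligned}N[\mathbf pW]&\ge\sum_jc_j\sum_yN(1_{A_j}w_y)\\&=\sum_jc_j\sum_y\int_0^1F\big(|A_j|\,\mu_j\{x:W(y|x)>s\}\big)\,ds\\&\ge\sum_jc_jF(|A_j|)\,J(\mu_j)\ \ge\ (\min J)\,N(\bar p).\end{aligned}$$

**Lower bound on the leakage.** Fix a rational $\mu$ and let $\kappa=\min_xP_X(x)$. For $n$ with $n\mu$ integer-valued, choose disjoint sets $A_x\subset\mathbb N\setminus\{1\}$ with $|A_x|=n\mu(x)$. Put
$$p_x=\frac\kappa n1_{A_x}+\big(P_X(x)-\kappa\mu(x)\big)\delta_1 .$$
This is a joint law with $X$-marginal $P_X$, and $N(\bar p)\ge\kappa F(n)/n$.

An informed adversary can guess label 1 first and then the other labels in decreasing order of posterior probability. Hence
$$N[\mathbf pW]\le1+\frac\kappa n\sum_y\int_0^1F\big(1+n\mu\{x:W(y|x)>s\}\big)\,ds .$$
Since $F(n)\sim n^{1+\rho}/(1+\rho)$, we get $\limsup_nN[\mathbf pW]/N(\bar p)\le J(\mu)$. The function $J$ is continuous and rational $\mu$ are dense, so the first formula follows.

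For $\rho=1$, expanding the square gives
$$J(\mu)=\sum_{x,x'}\mu(x)\mu(x')\sum_y\min\{W(y|x),W(y|x')\}.$$
The inner sum is $1-\mathrm{TV}(W_x,W_{x'})$, which proves the second formula.

For $W=\mathrm{id}_m$ we have $\min J=\min_\mu\sum_x\mu(x)^{1+\rho}=m^{-\rho}$. So $G_\rho$ is regular with index $-\rho$, and Theorem 1(3) gives the rate. ∎

## 7. Sharpness and scope

**The inequality in Theorem 1(1) can be strict.** For binary $X$, Theorem 5 gives
$$\mathcal L_{G_1}(X\to Y)=-\log\big(1-\tfrac12\mathrm{TV}(W_0,W_1)\big).$$
For erasure probability $\epsilon$ this is $\log\frac2{1+\epsilon}$, as found in [6]. For the binary symmetric channel with crossover probability $0<\epsilon<\frac12$, it is $\log\frac2{1+2\epsilon}$. This strictly exceeds the rate $C_{1/2}=\log\frac2{1+2\sqrt{\epsilon(1-\epsilon)}}$. In particular, maximal guesswork leakage is not additive.

**Theorem 1(2) can fail at $\theta=\gamma$.** Let $g(t)=\sqrt t/(2+\log(1/t))$, with $g(0)=0$. Then $\tilde g=g$ and $d_g(m)=\sqrt m\,(1+\frac12\log m)$, so $\gamma(g)=\frac12$. By (15), the leakage of $\mathrm{id}_m$ under $N_{g,1}$ exceeds $\Phi_{1/2}(\mathrm{id}_m)=\frac12\log m$ by an unbounded amount.

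**Regularity is necessary for Theorem 1(2).** That conclusion, applied to $\mathrm{id}_2$, implies regularity.

**What remains open.** For fixed $k$ and general $g$, we determine the leakage rate exactly but give only bounds on the single-use value of $\mathcal L_{g,k}$.
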